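\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\title[Stable maps and the compactified Jacobian]{Stable maps to rational curves and the cohomology of the compactified Jacobian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\oM}{\overline{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\oJ}{\overline{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\BGm}{\mathcal{B}\Gm}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\vir}{\mathrm{vir}}
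\newcommand{\aj}{\mathrm{aj}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{maincorollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{construction}{Construction}

\begin{document}

\begin{abstract}
We identify two perfect complexes on the moduli space of stable curves. One is the direct image of the virtual structure sheaf of the space of rubber stable maps, twisted by an explicit boundary divisor. The other is dual to the direct image of a tautological line bundle on a compactified universal Jacobian, formed with an arbitrary stability condition. A variant using root stacks has no twist. These results lift the comparison of double ramification cycles due to Marcus and Wise from the Chow group to the derived category, over all stable curves.
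\end{abstract}

\maketitle

\section{Introduction}

We work over $\bC$. Fix integers $\bx=(x_1,\dots,x_n)$ of sum zero and put $\oM=\oM_{g,n}$. As in \cite{MW1}, let $\oM(\sP/\BGm)$ be the space of relative stable maps to a rubber rational curve with contact orders $\bx$, and let $\Pi$ be its projection to $\oM$. Let $J\to\oM$ be the universal Jacobian of multidegree zero, with zero section $\zeta$. The space $\oM(\sP)$ of stable maps to expansions of $\sP=[\bP^1/\Gm]$ has an Abel map $a:\oM(\sP)\to J$, and
\begin{equation}\label{eq:cart}
\oM(\sP/\BGm)=\oM(\sP)\times_{J,\zeta}\oM,\qquad
[\oM(\sP/\BGm)]^{\vir}=\zeta^![\oM(\sP)]
\end{equation}
by \cite{CMW} and \cite[Section~3]{MW1}. The virtual structure sheaf $\cO^{\vir}$ is the structure sheaf of the derived version of this fiber product. Thus
$R\Pi_*(\cO^{\vir}\otimes N)=L\zeta^*Ra_*N$ for every line bundle $N$ on $\oM(\sP)$.

Marcus and Wise \cite{MW1} showed that, over curves of compact type, $\Pi$ carries the virtual class to the intersection of the Abel section with $\zeta$. Our aim is to recover from the Jacobian the whole complex of which this cycle is the leading term, and to do so over all of $\oM$.

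Let $\phi$ be a stability condition of degree zero, possibly degenerate; the canonical choice is $\phi=0$. Let $p:\oJ_\phi\to\oM$ be the stack of $\phi$-semistable rank one sheaves $F$, modulo scalars (Section~\ref{sec:jac}). It carries the line bundle
\[
P_\bx=\bigotimes_i (F|_{p_i})^{\otimes x_i}.
\]
On the other side, each node of an expanded target has a smoothing parameter $t_i$. Let $A_i$ be the part of the stabilized source curve lying above that node, and let $m_{A_i}$ be the number of points where $A_i$ meets the complementary subcurve. The local formula
\begin{equation}\label{eq:N}
N_\phi=\bigotimes_i\cO(t_i)^{\otimes c_i},\qquad
c_i=\Bigl\lfloor \frac{m_{A_i}}2-\phi(A_i)\Bigr\rfloor
\end{equation}
defines a line bundle on $\oM(\sP)$, because $c_i$ is constant as long as the node persists.

\begin{theorem}\label{thm:A}
For every $\phi$ there is a canonical isomorphism in the derived category of $\oM_{g,n}$:
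\[
R\Pi_*\bigl(\cO^{\vir}\otimes N_\phi\bigr)\simeq\bigl(Rp_*P_\bx\bigr)^\vee .
\]
\end{theorem}

The right side involves no Abel section and no blowup of $\oM$, and it depends on $\bx$ only through the exponents in $P_\bx$.

We obtain Theorem~\ref{thm:A} from a universal statement. Let $B$ be the base of any versal family of pointed prestable curves with a line bundle $L$, for example $J$ or the whole Picard stack. Let $a:Y\to B$ be the space of rubber maps to $\bP(\cO\oplus L)$ with contact orders $\bx$, where now $\sum x_i=\deg L$. Let $P$ be the Poincar\'e bundle on $p:\oJ_\phi\to B$ attached to $\cO(\sum x_ip_i)\otimes L^{-1}$. Precise definitions are in Section~\ref{sec:moduli}.

\begin{theorem}\label{thm:B}
The complex $\sF=(Rp_*P)^\vee$ is a Cohen--Macaulay sheaf of codimension $g$ on $B$, and there are canonical isomorphisms
\[
Ra_*N_\phi\simeq\sF,\qquad Ra_*\cO_Y\simeq\uEnd(\sF).
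\]
\end{theorem}

Taking $B=J$, we see that the Jacobian also determines the untwisted complex: $R\Pi_*\cO^{\vir}\simeq L\zeta^*\uEnd(\sF)$.

\begin{maincorollary}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Over the compact type locus, with Abel section $\aj$, we have $R\Pi_*\cO^{\vir}\simeq L\zeta^*\aj_*\cO$. Applying $\ch_g$ gives the theorem of \cite{MW1}.
\item A stable pointed curve $C$ lies in the image of $\Pi$ if and only if $P_\bx$ has a nonzero section on $\oJ_\phi(C)$. Otherwise all of its cohomology vanishes.
\item Suppose that $n\ge1$ and $\phi$ is nondegenerate. Rigidify $F$ along $p_1$ and put $\xi_i=c_1(F|_{p_i})$. Then, in the rational Chow ring of $\oM_{g,n}$,
\[
\Pi_*[\oM(\sP/\BGm)]^{\vir}=(-1)^g\,p_*\Bigl[\exp\Bigl(\sum x_i\xi_i\Bigr)\td(T_p)\Bigr]_{2g}.
\]
For every $j$, the class $\ch_jR\Pi_*(\cO^{\vir}\otimes N_\phi)$ is a polynomial in $\bx$ of degree at most $g+j$.
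\end{enumerate}
\end{maincorollary}

The twist cannot simply be deleted from Theorem~\ref{thm:B} (Section~\ref{sec:example}), but it disappears after extracting roots. Let $\epsilon:\oM_r\to\oM$ be the stack of $r$-th roots of the smoothing parameters of all nodes. Over it, replace each node of the universal curve by a chain of $r-1$ rational curves. Let $\phi_r$ take the value $1/r$ on each new component and the value $-k(r-1)/2r$ on an old component containing $k$ branches of nodes. Write $p^{(r)}:\oJ_{\phi_r}\to\oM_r$ for the resulting compactified Jacobian. Finally, define $\cO^{\vir}_\nu$ by replacing $\oM(\sP)$ with its normalization in \eqref{eq:cart}. This replacement corresponds to working with saturated logarithmic structures.

\begin{theorem}\label{thm:C}
For all sufficiently divisible $r$,
\[
R\Pi_*\cO^{\vir}_\nu\simeq R\epsilon_*\bigl((Rp^{(r)}_*P_\bx)^\vee\bigr).
\]
\end{theorem}

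The comparison of cycles in \cite{CMW,MW1} was extended to all stable curves by Holmes \cite{Hol} and Marcus--Wise \cite{MW2}, who resolve the indeterminacy of the Abel section. The cycle was computed in \cite{JPPZ}, and both results were carried over to the Picard stack in \cite{BHPSS}. Recently Amini--Chou--Herr--Holmes--Huq-Kuruvilla--Lee \cite{ACHHHL} compared the logarithmic obstruction theories of the two constructions. They obtain an equality in $K$-theory, and a formula for the class as a degeneracy locus pulled back along a resolved Abel section. Our results determine complexes rather than their classes, and they express these complexes as the cohomology of the compactified Jacobian.

The closest work on the Jacobian side is that of Bae--Molcho--Pixton \cite{BMP}. They study Fourier transforms of resolved Abel sections in the Chow ring, and compute pushforwards of divisor monomials from fine compactified Jacobians in terms of the double ramification formula. Part (iii) of the corollary should be compared with their results; polynomiality of the cycle itself is known \cite{Pix,Spe}. The direct image of the Poincar\'e bundle was computed by Mumford for smooth curves, by Arinkin \cite{Ari} for integral curves, and by Melo--Rapagnetta--Viviani \cite{MRV} for fine compactified Jacobians and line bundles of multidegree zero. Theorem~\ref{thm:B} computes it for nodal curves in every multidegree, which is where expanded targets appear.

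We borrow from Arinkin the strategy of bounding the support and then using the Cohen--Macaulay property. The charts $D_w$ below are versions of those in \cite{Hol,MW2}. The new steps are the computation of $Ra_*N_\phi$, the construction of a map from $\sF$ to it, and the analysis of this map over curves with two components.

\section{Rubber targets}

By a \emph{divisor} we mean a line bundle with a section, that is, a map to $\sA=[\bA^1/\Gm]$. We write divisors multiplicatively, denote the line bundle of $t$ by $\cO(t)$, and regard a function as a divisor with trivial line bundle. A \emph{local} scheme will be noetherian and strictly henselian.

\subsection{Expansions}
We recall the description in \cite{ACFW} and \cite[Section~2]{MW1}. An expansion of $\sP$ over a local scheme $T$ is given by divisors $t_1,\dots,t_k$ vanishing at the closed point. A map to it consists of divisors $\sigma_0,\dots,\sigma_k,\tau_1,\dots,\tau_{k+1}$ and isomorphisms $\sigma_i\tau_i\simeq t_i$ for $1\le i\le k$, such that $\sigma_i$ and $\tau_j$ have no common zero when $i<j$. The closed fiber has components numbered $0,\dots,k$, which we call \emph{levels}. For $1\le i\le k$, the divisor $\sigma_i$ vanishes on the levels $<i$ and $\tau_i$ vanishes on the levels $\ge i$. The torsor of the line bundle
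\[
\sQ=\cO(\sigma_0)\otimes\cO(\tau_1\cdots\tau_{k+1})^{-1}
\]
is the corresponding chain of rational curves.

\subsection{Predeformable maps}
A node of a curve $C'$ over $T$ has \'etale local coordinates $uu'=s$ with $s\in\cO_T$. Any other such coordinates, with the same ordering of the branches, are obtained by multiplying $u$ and $u'$ by units whose product lies in $\cO_T^*$ \cite{Kat}. In this way the node defines a divisor $s$ on $T$, its smoothing divisor.

A factorization $\sigma\tau\simeq t$ on $C'$ is \emph{predeformable} \cite{Li} if every common zero of $\sigma$ and $\tau$ is a node at which, after trivializing $\cO(t)$,
\begin{equation}\label{eq:predef}
(\sigma,\tau)\simeq(\lambda u'^{\kappa},u^\kappa),\qquad t=\lambda s^\kappa,\qquad\lambda\in\cO_T^* .
\end{equation}
We call $\kappa>0$ the order at the node. A map to an expansion is predeformable if each of its factorizations is.

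\begin{lemma}\label{lem:factor}
Let $t$ vanish at the closed point of $T$. Divide the closed fiber of $C'$ into a lower and an upper subcurve, and fix $\kappa_h>0$ for each node $h$ where they meet. Consider the predeformable factorizations of $t$ with these orders, in which $\sigma$ and $\tau$ vanish in the closed fiber exactly on the lower and upper subcurve respectively. Their groupoid is equivalent to the set of families of isomorphisms $s_h^{\kappa_h}\simeq t$.
\end{lemma}

\begin{proof}
Where $\sigma$ is a unit, a factorization is uniquely isomorphic to $(1,t)$. Where $\tau$ is a unit, it is uniquely isomorphic to $(t,1)$. At a node, an isomorphism between the factorizations \eqref{eq:predef} for $\lambda_1$ and $\lambda_2$ is a unit $f$ with $fu^\kappa=u^\kappa$ and $\lambda_1u'^\kappa=f\lambda_2u'^\kappa$. In the completed local ring write
\[
f=f_0+\sum_{i>0}f_iu^i+\sum_{i>0}f_i'u'^i,
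\]
with coefficients from the base. The first equation gives $f_0=1$ and $f_i=0$ for $i>0$. The second then gives $\lambda_1=\lambda_2$ and $f'_i=0$.

Thus factorizations have no automorphisms, and the only local invariant is $\lambda$. Under a change of coordinates, $\lambda$ transforms as an isomorphism $s^\kappa\simeq t$. Conversely, given these isomorphisms, the local factorizations just described are uniquely isomorphic on overlaps, so they glue.
\end{proof}

\section{Moduli spaces}\label{sec:moduli}

Let $\Pic\to\fM_{g,n}$ be the relative Picard space of degree $\sum x_i$ over the stack of prestable curves. A \emph{versal family} is a smooth morphism $B\to\Pic$. We write $C$ for its curve and $L$ for its line bundle, which is defined locally on $B$ and up to pullbacks from $B$. Put
\[
M=\cO_C\Bigl(\sum x_ip_i\Bigr)\otimes L^{-1}.
\]
A superscript $\circ$ denotes the locus where $C$ is smooth.

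\subsection{Stable maps to rubber targets}
Let $\fY\to\fM_{g,n}$ parameterize the following data: a modification $C'\to C$ inserting chains of rational curves at nodes and markings, and a map from $C'$ to an expansion of $\sP$, such that
\begin{enumerate}[label=\textbf{R\arabic*}]
\item $\sigma_0$ and $\tau_{k+1}$ are the divisors $\sum_{x_i>0}x_ip_i$ and $\sum_{x_i<0}|x_i|p_i$ of $C'$;
\item the map is predeformable;
\item\label{R3} the two special points of each inserted component lie over the two ends of its level, with equal orders, and each level contains a component of $C$.
\end{enumerate}
The bundle $\sQ$ has degree zero on the inserted components, so it descends to $C$ and defines a map $\fY\to\Pic$. Set
\[
a:Y=\fY\times_{\Pic}B\longrightarrow B .
\]
For $B=J$ we have $Y=\oM(\sP)$, by the description of stability in \cite[Section~3.2]{MW1}.

The map $a$ is proper and of Deligne--Mumford type. Indeed, locally on $B$ we may write $L$ as the pullback of $\cO(1,-1)$ under a fiberwise embedding $C\to\bP^N\times\bP^N$. Then $a$ is a base change of the map from the space of rubber maps over $\bP^N\times\bP^N$ to the space of stable maps to $\bP^N\times\bP^N$. Both are proper Deligne--Mumford stacks \cite{Li,GV}.

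Over smooth curves the target cannot expand. Hence $Y^\circ\to B^\circ$ is the closed embedding of the locus where $M$ is trivial, which is smooth of codimension $g$.

\subsection{Toric models}
Let $S$ be a scheme smooth over $\fM_{g,n}$, and let $o\in S$ be a closed point whose curve has dual graph $\Gamma=(V,E)$. After \'etale localization, choose coordinates $u_eu'_e=\ell_e$ at the nodes. The $\ell_e$ are part of a coordinate system on $S$.

A \emph{flow} $w$ consists of a set $E_w\subset E$ of \emph{vertical} edges, each with an orientation $e^-\to e^+$ and an integer $\kappa_e>0$. We require that some function on $V$ be strictly increasing along the vertical edges and constant along the others. We take $u_e$ to be the coordinate on the branch $e^-$. Let $\Gamma_w$ be the graph obtained by contracting the edges that are not vertical.

A nonempty proper subset $A\subset V$ is an \emph{upper set} if every edge joining it to its complement is vertical and points into $A$. We say that these $m_A$ edges \emph{cross} $A$. A marking crosses $A$ if it lies in $A$ and $x_i>0$, or lies outside $A$ and $x_i<0$. For a marking we put $\kappa_i=|x_i|$.

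\begin{construction}
Let $\Lambda$ be the lattice of integer functions on the vertices of $\Gamma_w$, modulo constants, and let $G=\Lambda\otimes\Gm$. A vertical edge gives a character $\chi_e(\alpha)=\alpha(e^+)-\alpha(e^-)$. Let $K$ be the cone on which all $\chi_e\ge0$, and let $X$ be its affine toric variety. The cone is strictly convex and of full dimension.

The $\chi_e$ generate $\Lambda^\vee$, and the group of relations among them is $H_1(\Gamma_w,\bZ)$. They also generate the monoid $K^\vee\cap\Lambda^\vee$, because the incidence matrix of a directed graph is totally unimodular. Subdividing $K$ according to the order of the values of $\alpha$ gives a toric resolution $\tX\to X$. Its rays are spanned by the indicator functions $1_A$ of the upper sets, and its cones correspond to chains of upper sets. Thus $[\tX/G]$ parameterizes families of divisors $t_A$ such that those vanishing at any one point form a chain. The function $\chi_e$ pulls back to the product of the $t_A$ over the sets $A$ crossed by $e$.

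Map $S$ to $\sA^{E_w}$ by $(\ell_e^{\kappa_e})$ and $[X/G]$ to $\sA^{E_w}$ by $(\chi_e)$. Define
\[
D_w=S\times_{\sA^{E_w}}[X/G],\qquad \tD_w=S\times_{\sA^{E_w}}[\tX/G].
\]
The first is flat over $[X/G]$. It is a scheme, namely the quotient of
\begin{equation}\label{eq:D}
\{\chi_e=\lambda_e\ell_e^{\kappa_e}\text{ for }e\in E_w\}\subset S\times X\times\Gm^{E_w}
\end{equation}
by the free action of $G$.

Finally, let $Y_w$ be the stack over $S$ parameterizing a point $(t_A)$ of $[\tX/G]$, a divisor $s_{h,A}$ for each edge or marking $h$ crossing $A$, and isomorphisms
\begin{equation}\label{eq:Yw}
s_{h,A}^{\kappa_h}\simeq t_A,\qquad \prod_A s_{e,A}\simeq\ell_e\quad(e\in E_w).
\end{equation}
There are proper maps $Y_w\to\tD_w\to D_w$. Call their composition $\rho$.
\end{construction}

For $\mu\in\Lambda^\vee\otimes\mathbf Q$, put $N_\mu=\bigotimes_A\cO(t_A)^{\otimes\lfloor\mu(1_A)\rfloor}$. Let $I_\mu$ be the equivariant fractional ideal on $X$ spanned by the characters $\chi$ with $\chi+\mu\in K^\vee$. These are the conic ideals of \cite{BG}. We use the same symbol for the pullback of $I_\mu$ to $D_w$.

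\begin{lemma}\label{lem:toric}
We have $R\rho_*N_\mu=I_\mu$ and $\uEnd(I_\mu)=\cO_{D_w}$. In particular $R\rho_*\cO=\cO$.
\end{lemma}

\begin{proof}
We first show that $Y_w\to\tD_w$ pushes $\cO$ forward to $\cO$. This map is a fiber product with one factor for each marking and each vertical edge, so it suffices to treat each factor after an arbitrary base change. A marking contributes root stacks, for which the claim is standard.

For an edge, choose local trivializations in which the given isomorphism on $\tD_w$ reads $\ell^\kappa=t_1\cdots t_j$. The factor is the stack quotient of
\[
\Spec\cO[s_1,\dots,s_j]/(s_i^\kappa-t_i,\ s_1\cdots s_j-\ell)
\]
by the group of $j$-tuples of $\kappa$-th roots of unity with product $1$. Without the last relation, the ring of invariants is $\cO[z]/(z^\kappa-\ell^\kappa)$, where $z=s_1\cdots s_j$. Taking invariants is exact, so imposing $z=\ell$ leaves $\cO$, and there are no higher direct images.

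By the projection formula and flat base change, it remains to compute $H^i(\tX,N_\mu)$. The part of weight $\chi$ in the toric \v Cech complex depends only on the set of $A$ with $\chi(1_A)+\lfloor\mu(1_A)\rfloor<0$. This inequality is equivalent to $(\chi+\mu)(1_A)<0$, which shows that $H^0=I_\mu$. If $d>0$ and $d\mu$ is integral, the same complex computes the part of weight $d(\chi+\mu)$ in $H^i(\tX,\cO)$. This vanishes for $i>0$, since toric singularities are rational.

Finally, $\uEnd(I_\mu)=\cO$ on $X$ because $X$ is normal, and this persists under flat pullback.
\end{proof}

\subsection{Local structure of the Abel map}
Consider $S$-schemes on which the ideal of $o$ is nilpotent. Over these, each vertex $v$ defines an open subset $U_v\subset C$, the corresponding component with its nodes removed. A point of \eqref{eq:D} defines a line bundle $M_w$ on $C$, with generators $\gamma_v$ on $U_v$ and $\gamma_e$ near the node $e$, glued by
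\begin{equation}\label{eq:glue}
\gamma_e=u_e^{-\kappa_e}\gamma_{e^-}=\lambda_eu_e'^{\,\kappa_e}\gamma_{e^+}.
\end{equation}
For an edge that is not vertical we read $\kappa_e=0$ and $\lambda_e=1$. The action of $G$ amounts to rescaling the $\gamma_v$, so the class of $M_w$ in the relative Picard space is defined on $D_w$.

\begin{proposition}\label{prop:model}
On such $S$-schemes, $\fY\times_{\fM_{g,n}}S$ is isomorphic to $\coprod_wY_w$. The smoothing divisors of the target become the $t_A$, and $\cO(\sum x_ip_i)\otimes\sQ^{-1}$ becomes $M_w$, up to a pullback from the base.
\end{proposition}

\begin{proof}
Take an object over a local scheme. By \ref{R3}, an edge of $\Gamma$ whose ends lie at different levels is replaced in $C'$ by a chain with one node over each intermediate node of the target, all of the same order $\kappa_e$. The other edges are not modified. This defines a flow $w$.

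The nodes of the target give a chain of upper sets $A$, which are distinct by \ref{R3}. The nodes of $C'$ over the node $A$ correspond to the edges and markings $h$ crossing $A$. Let $t_A$ and $s_{h,A}$ be the respective smoothing divisors, and take these to be trivial for upper sets outside the chain.

By the standard description of expanded degenerations and pairs \cite{ACFW}, a modification $C'\to C$ of the given shape is equivalent to the divisors $s_{h,A}$ together with the second set of isomorphisms in \eqref{eq:Yw}. The target is equivalent to the $t_A$. By Lemma~\ref{lem:factor}, the map is equivalent to the first set of isomorphisms.

These assignments are compatible with base change and generization. In particular $w$ is locally constant, because no node of $C$ can be smoothed. They therefore define a morphism of stacks. It is an equivalence on local schemes, hence an isomorphism by local finite presentation.

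For the last assertion, the divisor $\prod_A\tau_A$ equals $\prod_{A\ni v}t_A$ on $U_v$ away from the markings. Suppose that a marking on $v$ has local equation $z$ in $C$. On the chain above it,
\[
z^{x_i}\simeq\sigma_0\prod_{A\ni v}\sigma_A\quad(x_i>0),\qquad
z^{-x_i}\simeq\tau_{k+1}\prod_{A\not\ni v}\tau_A\quad(x_i<0).
\]
So $\cO(\sum x_ip_i)\otimes\sQ^{-1}$ is identified with $\cO(\prod_{A\ni v}t_A)$ on all of $U_v$. On the chain above a vertical edge $e$, the product of the $\tau_A$ over the sets crossed by $e$ is $u_e^{\kappa_e}$. On the upper branch this equals $\chi_e\lambda_e^{-1}u_e'^{-\kappa_e}$. These identities give the transition functions \eqref{eq:glue}.
\end{proof}

Assertions that are local in the smooth topology of $B$ may be checked when $B$ is a scheme \'etale over $\Pic\times_{\fM_{g,n}}S$. In that situation, let $b\in B$ be a closed point over $o$. Let $W(b)$ be the set of flows $w$ such that $M_b\simeq M_w$ at some point of $D_w$ over $o$. It is finite, since $a$ is proper. On $Y_w$, formula \eqref{eq:N} says that
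\begin{equation}\label{eq:mu}
N_\phi=N_{\mu_w},\qquad \mu_w=\frac12\sum_{e\in E_w}\chi_e-\phi,
\end{equation}
where $\phi$ denotes the functional $\alpha\mapsto\sum_v\phi(v)\alpha(v)$.

\begin{proposition}\label{prop:local}
For $w\in W(b)$, exactly one point of $D_w$ over $o$ maps to $b$, and its complete local ring $R_w$ is a quotient of $\widehat\cO_{B,b}$. The higher direct images of $\cO_Y$ and $N_\phi$ under $a$ vanish, and
\[
(a_*\cO_Y)^\wedge_b=\bigoplus_{w\in W(b)}R_w,\qquad
(a_*N_\phi)^\wedge_b=\bigoplus_{w\in W(b)}I_{\mu_w}\otimes R_w .
\]
\end{proposition}

\begin{proof}
The $\chi_e$ generate the ideal of the fixed point of $X$. The scheme theoretic fiber of $D_w$ over $o$ is therefore $\Gm^{E_w}/G=H^1(\Gamma_w,\Gm)$. By \eqref{eq:glue}, it maps to $\Pic(C_o)$ by a translate of the closed embedding
\[
H^1(\Gamma_w,\Gm)\subset H^1(\Gamma,\Gm)\subset\Pic(C_o).
\]
With Nakayama's lemma this proves the first assertion. By Proposition~\ref{prop:model}, the formal completion of $Y$ along $a^{-1}(b)$ is the disjoint union of the completions of the $Y_w$ along their fibers over these points. Now apply the theorem on formal functions to $a$ and to $\rho$, and use Lemma~\ref{lem:toric}.
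\end{proof}

\begin{corollary}\label{cor:Y}
The stack $Y$ is reduced and Cohen--Macaulay, its normalization is smooth, and $Y^\circ$ is dense. Moreover $a_*\cO_Y=\uEnd(a_*N_\phi)$.
\end{corollary}

\begin{proof}
The map $(\ell_e):S\to\sA^E$ is smooth. Hence, locally in the smooth topology, $Y_w$ is the product of a smooth scheme with the curves
\[
\{s_{h,A}^{\kappa_h}=t_A\text{ for all }h\text{ crossing }A\},
\]
and the $\ell_e$ for $e\notin E_w$ are coordinates on the smooth factor. Each of these curves is finite, flat and generically \'etale over the $t_A$-line. So $Y_w$ is reduced and Cohen--Macaulay with smooth normalization, and $\ell=\prod_{e\in E}\ell_e$ is not a zero divisor on it. These properties pass to $Y$ through the completions.

The sheaf $a_*N_\phi$ has no $\ell$-torsion. After inverting $\ell$ the map $a$ is a closed embedding, so the different $R_w$ acquire disjoint supports. Thus there are no nonzero maps between different summands of $(a_*N_\phi)^\wedge_b$. Since $R_w$ is a quotient of $\widehat\cO_{B,b}$, Lemma~\ref{lem:toric} shows that the summand indexed by $w$ has endomorphism ring $R_w$.
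\end{proof}

\subsection{Compactified Jacobians}\label{sec:jac}
A \emph{stability condition} $\phi$ assigns rational numbers of sum zero to the components of each geometric fiber of $C$, additively under specialization. A torsion-free sheaf $F$ of rank one and degree zero is \emph{semistable} if
\begin{equation}\label{eq:ss}
\deg F_A\ge\phi(A)-\frac{m_A}2
\end{equation}
for every subcurve $A$. Here $F_A$ is the torsion-free quotient of $F|_A$, and $\deg F_A=\chi(F_A)-\chi(\cO_A)$. Let $p:\oJ_\phi\to B$ be the stack of semistable sheaves modulo scalars. We use the following known facts.

First, $p$ is flat, and its fibers are local complete intersections of dimension $g$ in which the line bundles are dense \cite{CKV}. Second, \'etale locally on $B$, condition \eqref{eq:ss} becomes slope semistability after twisting by a line bundle, so $\oJ_\phi$ has a good moduli space projective over the base \cite{Sim,Ale,CKV}. Pushforward to a good moduli space is exact, commutes with base change, and preserves coherence and flatness over $B$ \cite{Alp}. Consequently $Rp_*$ of a line bundle is perfect of amplitude $[0,g]$ and commutes with arbitrary base change. Third, if $B=\oM$ and $\phi$ is \emph{nondegenerate}, meaning that there are no strictly semistable sheaves, then $p$ is proper and representable and $\oJ_\phi$ is smooth \cite{KP}.

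Write $\Delta$ for the determinant of cohomology along $C$. The Poincar\'e bundle is
\[
P=P(M,F)=\Delta(M\otimes F)\otimes\Delta(M)^{-1}\otimes\Delta(F)^{-1}\otimes\Delta(\cO).
\]
As $M$ and $F$ have degree zero, scalar automorphisms of either act trivially, so $P$ is defined on $\oJ_\phi$. It is canonically trivial when $M$ or $F$ is trivial. For sections $q,q_0$ of the smooth locus of $C$, the restriction sequences give functorial isomorphisms
\begin{equation}\label{eq:translate}
\begin{aligned}
P(M,F(q-q_0))&\simeq P(M,F)\otimes M|_q\otimes M|_{q_0}^{-1},\\
P(M(q-q_0),F)&\simeq P(M,F)\otimes F|_q\otimes F|_{q_0}^{-1}.
\end{aligned}
\end{equation}
In particular $P=P_\bx$ when $L$ is trivial.

We also use Arinkin's theorem \cite[Sections~1 and~5]{Ari}: over the locus of irreducible curves, $Rp_*P[g]$ is a line bundle on the closed substack where $M$ is trivial. This substack is smooth of codimension $g$, so over irreducible curves $\sF$ is also a line bundle on it.

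\section{Proof of the main theorem}

We construct a map $\theta:\sF\to a_*N_\phi$. An estimate on the support of $\sF$ then reduces the proof that $\theta$ is an isomorphism to curves with at most two components.

\subsection{The comparison map}
Put $\oJ_Y=\oJ_\phi\times_BY$. Over $Y^\circ$ the bundle $M$ is trivial and the target has no nodes, so $P\otimes N_\phi$ has a canonical trivializing section $\eta$.

\begin{lemma}\label{lem:section}
The section $\eta$ extends to $\oJ_Y$. Near a point where $F$ is a line bundle, its divisor is
\begin{equation}\label{eq:div}
\prod_i t_i^{\,c_i+\deg F|_{A_i}} .
\end{equation}
\end{lemma}

\begin{proof}
Away from its nodes and markings, $C$ agrees with $C'$, and there $M\simeq\cO(\tau_1\cdots\tau_k)$, locally on $Y$. If $q$ is a section of this open set through a component of level $j$, then $M|_q\simeq\cO(t_1\cdots t_j)$, compatibly with the trivializations over $Y^\circ$.

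Locally in the \'etale topology, a line bundle $F$ can be written $\cO(\sum n_qq)$ with sections $q$ of this kind. By \eqref{eq:translate},
\begin{equation}\label{eq:Pdiv}
P\simeq\bigotimes_q(M|_q)^{\otimes n_q}\simeq\bigotimes_i\cO(t_i)^{\otimes\deg F|_{A_i}},
\end{equation}
again compatibly with the trivializations. This proves \eqref{eq:div}. The exponents are nonnegative, since \eqref{eq:ss} gives $\deg F|_{A_i}\ge\lceil\phi(A_i)-m_{A_i}/2\rceil=-c_i$.

So $\eta$ is regular wherever $F$ is a line bundle. The remaining locus lies over $Y\smallsetminus Y^\circ$ and is nowhere dense in each fiber, so it has codimension at least two. The stack $\oJ_Y$ is Cohen--Macaulay, being flat with Cohen--Macaulay fibers over $Y$. Hence $\eta$ extends.
\end{proof}

By base change, duality for perfect complexes, and adjunction,
\[
H^0(\oJ_Y,P\otimes N_\phi)=\operatorname{Hom}(La^*\sF,N_\phi)=\operatorname{Hom}(\sF,Ra_*N_\phi).
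\]
We let $\theta:\sF\to Ra_*N_\phi=a_*N_\phi$ be the image of $\eta$. It commutes with smooth base change on $B$.

\subsection{The support}
The following argument adapts \cite[Section~2]{Ari} to reducible curves.

\begin{lemma}\label{lem:support}
The part of the support of $\sF$ lying over curves with $j$ components has codimension at least $g+j-1$ in $B$. The complex $\sF$ is a Cohen--Macaulay sheaf of codimension $g$, and all its associated points lie in $B^\circ$.
\end{lemma}

\begin{proof}
Let $b$ be a closed point of the support, so that $H=H^i(\oJ_\phi(C_b),P)$ is nonzero for some $i$. Fix a component $v$ and a point $q_0\in U_v$. The map $(q,F)\mapsto(q,F(q-q_0))$ is an automorphism of $U_v\times\oJ_\phi(C_b)$ over $U_v$. Pushing \eqref{eq:translate} forward to $U_v$ gives
\[
H\otimes\cO_{U_v}\simeq H\otimes M_b|_{U_v}.
\]
Taking determinants, we find that a positive power of $M_b$ is trivial on each $U_v$. On the normalization of $C_b$, this power is therefore represented by a divisor supported over the nodes. That leaves countably many possibilities for the pullback of $M_b$ to the normalization.

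Thus, in each fiber $\Pic(C_o)$, the support lies in countably many cosets of the torus $H^1(\Gamma,\Gm)$. Since $\bC$ is uncountable, it has dimension at most $|E|-|V|+1$ there. The stratum of curves with dual graph $\Gamma$ has codimension $|E|$. The support over it has codimension at least
\[
|E|+g-(|E|-|V|+1)=g+|V|-1.
\]

So $\sF$ is a perfect complex of amplitude $[-g,0]$ on a smooth stack, supported in codimension at least $g$. By the acyclicity lemma it is a sheaf of projective dimension at most $g$, and hence is Cohen--Macaulay of codimension $g$. Its associated points have codimension $g$, so they lie over irreducible curves. By Arinkin's theorem they lie in $B^\circ$.
\end{proof}

\subsection{Curves with two components}

\begin{lemma}\label{lem:two}
If $C_b$ has at most two components, then $\theta$ is surjective at $b$.
\end{lemma}

\begin{proof}
We may assume that $W(b)$ is not empty. A flow on $\Gamma$ is either zero or has a single upper set. So $X=\tX$ is a point or a line, $I_{\mu_w}$ is invertible, and $N_\phi$ is its pullback to $Y_w$.

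For each $w\in W(b)$, choose a point $y_w\in Y$ over $b$ with flow $w$. By Proposition~\ref{prop:local}, the fiber of $a_*N_\phi$ at $b$ is $\bigoplus_wN_\phi|_{y_w}$. The fiber of $\sF$ is dual to $H^0(\oJ_\phi(C_b),P)$. After trivializing each $N_\phi|_{y_w}$, the transpose of $\theta|_b$ sends the $w$-th basis vector to the restriction $\eta_w$ of $\eta$ over $y_w$. By Nakayama's lemma, it suffices to show that the $\eta_w$ are linearly independent.

By \eqref{eq:glue}, a nonzero flow with upper set $A$ has $\deg M_b|_A=-\sum\kappa_e<0$. If $M_b$ has multidegree zero, then $W(b)$ contains only the zero flow, and its section is nonzero by \eqref{eq:div}.

Otherwise all flows in $W(b)$ have the same upper set $A$. Let $J'$ be the component of $\Pic(C_b)$ with total degree zero and degree $\lceil\phi(A)-m_A/2\rceil$ on $A$. Its points are semistable because $m_A\ge1$. By \eqref{eq:div}, each $\eta_w$ is nowhere zero on $J'$.

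Fix $F\in J'$, and so identify $J'$ with the generalized Jacobian of $C_b$. By Rosenlicht's theorem, a unit on a connected algebraic group is a constant multiple of a character. This applies to the ratios $\eta_w/\eta_{w'}$. Since distinct characters are linearly independent, it remains to see that these ratios are not constant when $w\ne w'$.

Let $v$ be the lower component, and restrict to the curve $q\mapsto F(q-q_0)$, with $q,q_0\in U_v$. By \eqref{eq:Pdiv}, the ratio becomes a constant multiple of $\gamma_v^w/\gamma_v^{w'}$, the ratio of the two trivializations of $M_b|_{U_v}$. By \eqref{eq:glue}, this function has order $\kappa_e-\kappa'_e$ at a node $e$ joining the two components. That order is nonzero for some $e$.
\end{proof}

\subsection{Comparison of complexes}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Over $B^\circ$, the map $\theta$ is a surjection between line bundles on $Y^\circ$, so it is an isomorphism. The associated points of $\sF$ lie in $B^\circ$, so $\theta$ is injective. Both $\sF$ and $a_*N_\phi$ have support equal to $a(Y)$, the closure of $Y^\circ$.

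By Lemmas~\ref{lem:support} and~\ref{lem:two}, the cokernel $\mathscr C$ of $\theta$ is supported in codimension at least $g+2$. Suppose that it is nonzero, and localize at a generic point $\mathfrak p$ of its support. We have an exact sequence of local cohomology groups
\[
H^0_{\mathfrak p}(a_*N_\phi)\to H^0_{\mathfrak p}(\mathscr C)\to H^1_{\mathfrak p}(\sF).
\]
The first vanishes because $Y$ is reduced and $Y^\circ$ is dense. The last vanishes because $\sF_{\mathfrak p}$ is Cohen--Macaulay of dimension at least two. The middle one is $\mathscr C_{\mathfrak p}$, a contradiction.

Thus $\theta$ is an isomorphism. The formula for $Ra_*\cO_Y$ follows from Proposition~\ref{prop:local} and Corollary~\ref{cor:Y}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Take $B=J$ and apply $L\zeta^*$ to $\theta$. By base change, $L\zeta^*\sF=(Rp_*P_\bx)^\vee$.
\end{proof}

\begin{proof}[Proof of the corollary]
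Again take $B=J$. The sheaves $a_*\cO_Y$ and $a_*N_\phi$ are supported in codimension $g$, with support cycle $a_*[Y]$. So $\ch_g$ of either is $a_*[Y]$. By \eqref{eq:cart}, this class pulls back under $\zeta$ to $\Pi_*[\oM(\sP/\BGm)]^{\vir}$.

On a tree, a flow is determined by the multidegree of $M$. Over compact type curves, Proposition~\ref{prop:local} therefore shows that $a_*\cO_Y$ is a quotient of $\cO_J$. It is reduced and supported on the closure of $Y^\circ$, which is the Abel section. This proves (i).

Part (ii) holds because $\sF$ is a sheaf with support $a(Y)$ whose fibers are dual to the spaces $H^0(P)$. For (iii), apply Grothendieck--Riemann--Roch to $p$ in Theorem~\ref{thm:A}. It gives
\[
\ch_jR\Pi_*(\cO^{\vir}\otimes N_\phi)=(-1)^j\,p_*\Bigl[\exp\Bigl(\sum x_i\xi_i\Bigr)\td(T_p)\Bigr]_{g+j}.\qedhere
\]
\end{proof}

\section{Removing the twist}

\subsection{An example}\label{sec:example}
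The sheaves $a_*N_\phi$ and $a_*\cO_Y$ need not be isomorphic, even locally. Take $\phi=0$ and a flow on the vertices $1,2,3,4$, with single edges $1\to2$ and $3\to4$ and double edges $1\to3$ and $2\to4$. The rays of $K$ correspond to the upper sets $\{4\}$, $\{2,4\}$, $\{3,4\}$, $\{2,3,4\}$. The numbers $\lfloor m_A/2\rfloor$ are $1,1,2,1$. They are not the values of a linear function, since $1_{\{4\}}+1_{\{2,3,4\}}=1_{\{2,4\}}+1_{\{3,4\}}$. So $I_{\mu_w}$ is not principal.

\subsection{Roots of the smoothing parameters}
Passing to $r$-th roots for large $r$ is a familiar device in this subject \cite{JPPZ}. Here its effect is to divide the shift $\mu_w$ by $r$.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $B=J$, let $\epsilon:B_r\to B$ be the root stack, and put $\sF_r=(Rp^{(r)}_*P)^\vee$. Let $a^\nu:Y^\nu\to B$ be the map from the normalization of $Y$. We prove that $R\epsilon_*\sF_r\simeq Ra^\nu_*\cO$. The theorem follows by applying $L\zeta^*$, since $\epsilon$ is flat.

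Only finitely many flows occur over $B$. Choose $r$ divisible by all their orders $\kappa_e$, and so large that
\begin{equation}\label{eq:r}
2r>m_A\cdot\operatorname{lcm}_e(\kappa_e)
\end{equation}
for all their upper sets $A$.

\emph{The normalization.} For a vector $\beta$ indexed by $E_w$, write $\ell^\beta=\prod\ell_e^{\beta_e}$ and $\kappa\beta=(\kappa_e\beta_e)$. By \eqref{eq:D}, the ring of $D_w$ is generated over $\cO_S$ by the units $\lambda^{-\delta}=\ell^{\kappa\delta}$ with $\delta\in H_1(\Gamma_w,\bZ)$, and the $\ell_e$ are not zero divisors in it. So $D_w$ is the pullback, along the smooth map $S\to\bA^{E_w}$, of the toric variety of the monoid $\mathbf N^{E_w}+\kappa H_1(\Gamma_w,\bZ)$.

Its normalization is generated by the $\ell^\beta$ with $\beta\in\bZ^{E_w}$ in the real cone of this monoid. This condition says that $\sum(\beta_e/\kappa_e)\chi_e\in K^\vee$, or equivalently
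\begin{equation}\label{eq:normal}
\sum_{e\text{ crosses }A}\frac{\beta_e}{\kappa_e}\ge0\qquad\text{for every upper set }A .
\end{equation}
The normalization of $Y_w$ is smooth. It is proper and birational over the normalization of $D_w$, which has rational singularities. Normalization commutes with completion, so the argument of Proposition~\ref{prop:local} shows that $Ra^\nu_*\cO$ is a sheaf. Its completion at $b$ is the direct sum, over $w\in W(b)$, of the $R_w$-modules generated by the monomials satisfying \eqref{eq:normal}.

\emph{The subdivided curve.} Locally, the subdivided curve has a versal family with parameters $\ell_{e,1},\dots,\ell_{e,r}$ whose product is $\ell_e$. A chart of $B_r$ is cut out in it by setting these parameters equal to one another, with common value $\ell_e^{1/r}$. We apply Theorem~\ref{thm:B} to this family.

The bundle $M$ has degree zero on the new components. So the relevant flows have constant order along each chain, and they are the subdivisions of the flows in $W(b)$. It follows that $\sF_r$ has support $\epsilon^{-1}a(Y)$. As in Lemma~\ref{lem:support}, it is then a Cohen--Macaulay sheaf whose associated points lie over smooth curves. There $\theta$ identifies it with $\cO_{Y^\circ}$. The functor $\epsilon_*$ is exact, so $R\epsilon_*\sF_r$ and $Ra^\nu_*\cO$ are both coherent subsheaves of the direct image of $\cO_{Y^\circ}$. It suffices to compare their completions.

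Number the segments of a vertical edge from bottom to top. The coefficient of $\chi_{e,j}$ in the functional $\phi_r$ is $(r-j)/r-(r-1)/2r$. So \eqref{eq:mu} becomes
\[
\mu=\sum_{e\in E_w}\sum_{j=1}^r\frac{2j-1}{2r}\,\chi_{e,j}.
\]
The fractional ideal $I_\mu$ is generated by the monomials $\prod\ell_{e,j}^{\kappa_en_{e,j}}$ with $\sum n_{e,j}\chi_{e,j}+\mu$ in the cone spanned by the $\chi_{e,j}$. This means that for some $\delta\in H_1(\Gamma_w,\bR)$ we have $n_{e,j}\ge\delta_e-(2j-1)/2r$ for all $e$ and $j$. Hermite's identity gives
\[
\sum_{j=1}^r\Bigl\lceil\delta_e-\frac{2j-1}{2r}\Bigr\rceil=\Bigl\lceil r\delta_e-\frac12\Bigr\rceil .
\]
Hence the $w$-th summand of the completion of $\sF_r$ is generated by the monomials $\prod\ell_e^{\kappa_en_e/r}$, where the integers $n_e$ satisfy $n_e\ge r\delta_e-\frac12$ for some $\delta$.

\emph{Invariants.} Applying $\epsilon_*$ retains those monomial multiples of the generators that have integer exponents. Since $\kappa_e$ divides $r$, these are the $\ell^\beta$ with $\beta_e/\kappa_e+1/2r\ge\delta_e$ for some $\delta$. Equivalently,
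\[
\sum_{e\text{ crosses }A}\frac{\beta_e}{\kappa_e}\ge-\frac{m_A}{2r}\qquad\text{for every upper set }A .
\]
The left side is an integer multiple of $1/\operatorname{lcm}_e(\kappa_e)$. By \eqref{eq:r}, this condition is therefore the same as \eqref{eq:normal}, and the two sheaves agree.
\end{proof}

\begin{thebibliography}{ACHHHL}

\bibitem[ACFW]{ACFW} D. Abramovich, C. Cadman, B. Fantechi and J. Wise, \emph{Expanded degenerations and pairs}, Comm. Algebra \textbf{41} (2013).

\bibitem[Ale]{Ale} V. Alexeev, \emph{Compactified Jacobians and Torelli map}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004).

\bibitem[Alp]{Alp} J. Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013).

\bibitem[ACHHHL]{ACHHHL} K. Amini, Y.-C. Chou, L. Herr, D. Holmes, I. Huq-Kuruvilla and Y.-P. Lee, \emph{On the $K$-theoretic logarithmic double ramification class}, arXiv:2607.13376.

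\bibitem[Ari]{Ari} D. Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. \textbf{18} (2011); arXiv:0705.0190.

\bibitem[BHPSS]{BHPSS} Y. Bae, D. Holmes, R. Pandharipande, J. Schmitt and R. Schwarz, \emph{Pixton's formula and Abel--Jacobi theory on the Picard stack}, Acta Math. \textbf{230} (2023).

\bibitem[BMP]{BMP} Y. Bae, S. Molcho and A. Pixton, \emph{Fourier transforms and Abel--Jacobi theory}, arXiv:2506.06116.

\bibitem[BG]{BG} W. Bruns and J. Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory \textbf{6} (2003).

\bibitem[CKV]{CKV} S. Casalaina-Martin, J. L. Kass and F. Viviani, \emph{The local structure of compactified Jacobians}, Proc. London Math. Soc. \textbf{110} (2015).

\bibitem[CMW]{CMW} R. Cavalieri, S. Marcus and J. Wise, \emph{Polynomial families of tautological classes on $\mathcal M^{rt}_{g,n}$}, J. Pure Appl. Algebra \textbf{216} (2012).

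\bibitem[GV]{GV} T. Graber and R. Vakil, \emph{Relative virtual localization and vanishing of tautological classes on moduli spaces of curves}, Duke Math. J. \textbf{130} (2005).

\bibitem[Hol]{Hol} D. Holmes, \emph{Extending the double ramification cycle by resolving the Abel--Jacobi map}, J. Inst. Math. Jussieu \textbf{20} (2021).

\bibitem[JPPZ]{JPPZ} F. Janda, R. Pandharipande, A. Pixton and D. Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES \textbf{125} (2017).

\bibitem[KP]{KP} J. L. Kass and N. Pagani, \emph{The stability space of compactified universal Jacobians}, Trans. Amer. Math. Soc. \textbf{372} (2019).

\bibitem[Kat]{Kat} F. Kato, \emph{Log smooth deformation and moduli of log smooth curves}, Internat. J. Math. \textbf{11} (2000).

\bibitem[Li]{Li} J. Li, \emph{Stable morphisms to singular schemes and relative stable morphisms}, J. Differential Geom. \textbf{57} (2001).

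\bibitem[MW1]{MW1} S. Marcus and J. Wise, \emph{Stable maps to rational curves and the relative Jacobian}, arXiv:1310.5981.

\bibitem[MW2]{MW2} S. Marcus and J. Wise, \emph{Logarithmic compactification of the Abel--Jacobi section}, Proc. London Math. Soc. \textbf{121} (2020).

\bibitem[MRV]{MRV} M. Melo, A. Rapagnetta and F. Viviani, \emph{Fourier--Mukai and autoduality for compactified Jacobians. I}, J. Reine Angew. Math. \textbf{755} (2019).

\bibitem[Pix]{Pix} A. Pixton, \emph{DR cycle polynomiality and related results}, preprint, 2023.

\bibitem[Sim]{Sim} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994).

\bibitem[Spe]{Spe} P. Spelier, \emph{Polynomiality of the double ramification cycle}, preprint, 2024.

\end{thebibliography}

\end{document}
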